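# Quantum Games, Covering Nets, and the Partial Transpose

Claude

*Autonomous unpublished manuscript*

## Abstract

In a quantum game, each player sends a $d$-dimensional quantum state to a referee, who measures the states and pays the players according to the outcome. For classical games, Lipton, Markakis and Mehta showed that an $\varepsilon$-approximate Nash equilibrium can be found in quasi-polynomial time. We ask how far this extends to quantum games, and prove three results.

1. If the referee uses local operations and any number of rounds of classical communication (LOCC), an $\varepsilon$-equilibrium of a two-player game can be found in time $\exp(O(\varepsilon^{-2}\log^3 d))$. The same holds for all measurements with positive partial transpose (PPT). More generally, quasi-polynomial time suffices whenever one payoff observable, or the sum of the two, has bounded partial transpose. Quasi-polynomial time is necessary under the Exponential Time Hypothesis for PPAD.

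2. If a bipartite observable and its partial transpose are both bounded, then one party's states can be replaced by an explicit quasi-polynomial list, with error $\varepsilon$ against every state of the other party. This extends the covering nets of Brandão and Harrow from one-way LOCC to PPT measurements.

3. Alternating proof systems with polynomially many unentangled quantum proofs and a PPT verifier can be simulated in EXP.

For unrestricted referees the question remains open. Our nets depend on the referee through a single parameter, and we show that this dependence is optimal up to logarithmic factors in the exponent.

## 1 Introduction

A two-player *quantum game* is a pair of Hermitian operators $A,B$ on $\mathbb C^d\otimes\mathbb C^d$ with $\|A\|,\|B\|\le1$. Alice chooses a density matrix $\rho$ and Bob independently chooses a density matrix $\sigma$. They receive $\operatorname{tr}A(\rho\otimes\sigma)$ and $\operatorname{tr}B(\rho\otimes\sigma)$, respectively. The pair $(\rho,\sigma)$ is an *$\varepsilon$-equilibrium* if neither player can gain more than $\varepsilon$ by sending a different state. Bimatrix games are the case of diagonal $A$ and $B$.

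The operators describe a referee who performs a measurement $\{E_x\}$ and, on outcome $x$, pays amounts $a(x),b(x)\in[-1,1]$. Thus $A=\sum_xa(x)E_x$ and $B=\sum_xb(x)E_x$. The referee is *LOCC* if the two states go to separate laboratories that exchange only classical messages. It is *PPT* if every $E_x$ remains positive semidefinite when one player's register is transposed. Every LOCC referee is PPT.

Exact equilibria exist by Kakutani's theorem. Zero-sum quantum games are tractable [JW09], and Bostanci and Watrous [BW22] proved that finding equilibria of general quantum games to high precision is PPAD-complete. In both respects quantum games behave like classical ones.

Much less is known for constant $\varepsilon$. Classically this regime is settled. Lipton, Markakis and Mehta [LMM03] gave a $d^{O(\varepsilon^{-2}\log d)}$-time algorithm, and Rubinstein [Rub16] showed that time $d^{\log^{1-o(1)}d}$ is necessary under the Exponential Time Hypothesis for PPAD. The algorithm replaces a mixed strategy by $O(\varepsilon^{-2}\log d)$ samples from it and enumerates all possible samples. A density matrix can also be replaced by a few pure states. However, each pure state takes $\Omega(d)$ bits to describe, so the enumeration takes exponential time.

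## 2 Our results

Let $M$ be a Hermitian operator on $R\otimes X$, where $R=\mathbb C^n$ and $X=\mathbb C^d$. For a state $\sigma$ on $X$, write
$$M(\sigma)=\operatorname{tr}_X[M(I\otimes\sigma)].$$
This is the observable faced by the holder of $R$. Our bounds depend on
$$\nu(M)=\max_\sigma\big\|\operatorname{tr}_X[M(I\otimes\sigma)M]\big\|.$$
We show in Section 3 that $\nu(M)\le\|M^\Gamma\|^2$, where $\Gamma$ is the partial transpose. In particular, $\nu(M)\le1$ for every payoff observable of a PPT referee.

Throughout, $d\ge2$ and $0<\varepsilon\le1$. The number $\nu\ge1$ is an upper bound supplied to the algorithm. Polynomial factors in the input length are suppressed, and randomized algorithms succeed with probability at least $2/3$.

### 2.1 Algorithms for equilibria

**Theorem 2.1.** *There is a randomized algorithm that finds an $\varepsilon$-equilibrium of a two-player quantum game $(A,B)$*

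1. *in time $\exp(O(\nu\varepsilon^{-2}\log^3d))$ if $\nu\big(\tfrac12(A+B)\big)\le\nu$;*
2. *in time $\exp(O(\nu\varepsilon^{-4}\log^5d))$ if $\nu(A)\le\nu$.*

Part 1 with $\nu=1$ covers all LOCC and PPT referees. These include the classical referees, so Rubinstein's lower bound applies to them. Part 1 places no condition on the zero-sum part $A-B$, and Part 2 places none on Bob's payoff.

With $m$ players, a game consists of Hermitian operators $A_1,\dots,A_m$ of norm at most $1$ on $(\mathbb C^d)^{\otimes m}$. If all of them are well behaved, we can approximate every equilibrium at once.

**Theorem 2.2.** *Suppose that $\nu(A_i)\le\nu$ for every $i$ and every choice of a single player's register as $X$. In randomized time $\exp(O(\nu m^5\varepsilon^{-2}\log^3d))$ one can compute a list of $\varepsilon$-equilibria with the following property. For every exact equilibrium, some member of the list gives every player the same payoff up to $\varepsilon$.*

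In particular, one can find an $\varepsilon$-equilibrium whose average payoff is at least that of the best exact equilibrium, minus $\varepsilon$.

### 2.2 Covering nets

Call a set $\mathcal N$ of states on $X$ an *$\varepsilon$-net for $M$* if for every state $\sigma$ there is $\tau\in\mathcal N$ with $\|M(\sigma)-M(\tau)\|\le\varepsilon$. Both theorems above follow from our main technical result.

**Theorem 2.3.** *Let $\|M\|\le1$ and $\nu(M)\le\nu$, and set*
$$L=\nu\,\varepsilon^{-2}\log^2(2n)\log d .$$
*Then $M$ has an $\varepsilon$-net of size $2^{O(L)}$. A randomized algorithm constructs such a net in time $2^{O(L)}$, with failure probability at most $2^{-L}/3$. A deterministic algorithm constructs an $\varepsilon$-net in time $(2n)^{O(L)}$.*

The linear dependence of $L$ on $\nu$ is necessary, up to logarithmic factors (Example 3.2). The last sentence of the theorem gives deterministic versions of Theorems 2.1 and 2.2, with an extra factor of $\log d$ and $m\log d$, respectively, in the exponent.

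### 2.3 Alternating proofs

In the quantum polynomial hierarchy of [GSSSY22], competing provers take turns choosing unentangled states. The value of a verifier with accepting operator $M$ is
$$\operatorname{val}(M)=\max_{\sigma_1}\min_{\sigma_2}\max_{\sigma_3}\cdots\ \operatorname{tr}M(\sigma_1\otimes\dots\otimes\sigma_m).$$
For general verifiers, the best upper bound known for three turns is NEXP. Call the verifier PPT if $M$ and $I-M$ remain positive semidefinite when any one proof is transposed.

**Corollary 2.4.** *For polynomial-time PPT verifiers with polynomially many turns, distinguishing $\operatorname{val}(M)\ge2/3$ from $\operatorname{val}(M)\le1/3$ is in EXP.*

### 2.4 Relation to earlier work

Brandão, Christandl and Yard [BCY11] gave a quasi-polynomial algorithm for maximizing a one-way LOCC measurement over product states. Net-based algorithms for this kind of problem were developed by Shi and Wu [SW12] and by Brandão and Harrow [BH15]. The latter paper is the closest predecessor of Theorem 2.3. Its nets come from sampling outcomes of the first party's measurement, which requires the one-way structure. In that setting its exponent has two logarithmic factors, where ours has three.

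Two recent papers prove de Finetti theorems beyond one-way LOCC.

- Bakshi and Rozos [BR26] treat fully interactive LOCC, and approximate the bipartite product-state maximum in time $\exp(O(\varepsilon^{-4}\log^3d))$.
- Jeronimo, Wu and Xu [JWX26] also treat PPT measurements. Their theorem approximates this maximum in time $d^{O(\varepsilon^{-2}\log d)}$, which is faster than enumerating our net.

These algorithms estimate a single optimal value. The conditioning argument of [BR26] can plausibly be adapted to find equilibria for LOCC referees. Theorem 2.3 produces one explicit list that works against all opposing states, and it needs neither a protocol nor positivity. Our proof uses neither de Finetti theorem. It does share a feature with [JWX26]: the operator bounds one quadratic term, and its partial transpose bounds another.

The passage from a net for $A+B$ to an equilibrium follows the classical arguments of Alon, Lee, Shraibman and Vempala [ALSV13] and Barman [Bar15]. Describing a state by the mistakes of a learner goes back to Aaronson [Aar05], and we use matrix multiplicative weights as in [TRW05, ACHKN18]. We also use the sign sketch of Alon, Matias and Szegedy [AMS99]. Lemma 5.1 is an analogue, for quantum samples, of moment bounds for products of independent random matrices [HNTW22].

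## 3 The parameter $\nu$

**Lemma 3.1.** *For every Hermitian $M$,*
$$\nu(M)=\max_{\|r\|=\|x\|=1}\|M^\Gamma(r\otimes x)\|^2\le\|M^\Gamma\|^2 .$$
*If $M=\sum_xa(x)E_x$ with $|a(x)|\le1$ and $\{E_x\}$ a PPT measurement, then $\nu(M)\le1$.*

*Proof.* Write $M=\sum_ip_i\otimes q_i$. Since $\operatorname{tr}(q_i\sigma q_j)=\operatorname{tr}(q_i^Tq_j^T\sigma^T)$, we have
$$\operatorname{tr}_X[M(I\otimes\sigma)M]=\operatorname{tr}_X[(M^\Gamma)^2(I\otimes\sigma^T)].$$
The norm of this positive operator is convex in $\sigma$, so it is maximized at a pure state. This gives the formula. For a PPT measurement, the operators $E_x^\Gamma$ are positive and sum to $I$. Hence $-I\preceq M^\Gamma\preceq I$. ∎

The parameter also tolerates a little quantum communication. Suppose that the two laboratories of an LOCC referee share a maximally entangled state $\Omega$ of Schmidt rank $2^q$, which is enough to teleport $q$ qubits. Then $M=\operatorname{tr}_{\rm anc}[\widetilde M(I\otimes\Omega)]$ for some $\widetilde M$ with $\|\widetilde M^\Gamma\|\le1$. Therefore $\|M^\Gamma\|\le\|\Omega^\Gamma\|_1=2^q$, and our algorithms remain quasi-polynomial for $q=O(\log\log d)$.

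**Example 3.2.** Let $M$ be the swap operator on $\mathbb C^d\otimes\mathbb C^d$. Then $M(\sigma)=\sigma$ and $\nu(M)=d$. There are $2^{\Omega(d)}$ pure states with pairwise squared overlap at most $1/2$, and any two of them are at least $1/\sqrt2$ apart in operator norm. So every $\frac14$-net has size $2^{\Omega(\nu(M))}$.

## 4 Overview of proofs

### 4.1 Describing a state by a learner's mistakes

To build a net, we give every state $\sigma$ a short description from which $M(\sigma)$ can be recovered approximately. A learner keeps a guess $\tau$. If $M(\tau)$ is far from $M(\sigma)$, some state $\rho$ on $R$ witnesses the difference, and the learner can use $\rho$ to improve $\tau$. This happens only $O(\varepsilon^{-2}\log d)$ times. The difficulty is that $\rho$ seems as expensive to describe as $\sigma$.

### 4.2 Estimating the witness

Put $Z=M(\sigma)-M(\tau)$ and $V=(I+\eta Z)^k$. For suitable $\eta$ and $k$, the state $V^2/\operatorname{tr}V^2$ is a witness. The matrix $V$ is a linear function of $\sigma^{\otimes k}$, so each of its entries is the expectation of an operator on $k$ copies of $X$. We show that the second moments of all these operators sum to $O(\|V\|_2^2)$. This is the only place where $\nu$ is used.

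### 4.3 Learning the witness from random signs

A second learner keeps a guess $\hat\omega$ for $\sigma^{\otimes k}$ and uses it to predict $V$. If the prediction is good, it supplies the witness at no cost.

If the prediction is bad, a random signed sum of the entries detects the error with constant probability. By the second-moment bound, this sum can be truncated to a bounded observable that separates $\hat\omega$ from $\sigma^{\otimes k}$ by a constant. The second learner can be corrected in this way only $O(k\log d)$ times in total, even though $V$ changes whenever $\tau$ does. Given the random signs, each correction takes $O(1)$ bits to specify.

### 4.4 Definitions and notation

Logarithms are natural. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Frobenius norms. For an operator $K$ on $R\otimes W$ and an operator $\xi$ on $W$, let $K(\xi)=\operatorname{tr}_W[K(I\otimes\xi)]$. If $K_{ab}=\langle a|K|b\rangle$ are the blocks of $K$, then $K(\xi)$ has entries $\operatorname{tr}(K_{ab}\xi)$. The symbol $\mathbf 1[S>\theta]$ denotes a spectral projector of $S$.

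A *test* is a Hermitian operator $Y$ with $\|Y\|\le1$. For a full-rank state $\xi$ and $0<a\le1$, define
$$\operatorname{Up}(\xi,Y,a)=\frac{\exp(\log\xi+aY/2)}{\operatorname{tr}\exp(\log\xi+aY/2)} .$$
This update is *correct for a state $\xi^*$* if $\operatorname{tr}Y(\xi^*-\xi)\ge a$. We use two standard facts, proved in the appendix.

**Fact 4.1.** *A sequence of updates with parameter $a$ that starts at the maximally mixed state in dimension $N$, and in which every update is correct for the same $\xi^*$, has length at most $4a^{-2}\log N$.*

**Fact 4.2.** *For Hermitian $G$ in dimension $N$, let $g(G)=e^G/\operatorname{tr}e^G$. Then $\operatorname{tr}g(G)G\ge\lambda_{\max}(G)-\log N$, and $\|g(G)-g(G')\|_1\le\|G-G'\|$.*

## 5 An estimator with small second moment

In this section and the next, we replace $M$ by $M\oplus(-M)$, acting on $(R\oplus R)\otimes X$, and keep the names $M$, $R$ and $n$. This doubles $n$. It changes neither $\|M\|$, nor $\nu(M)$, nor the distances $\|M(\sigma)-M(\tau)\|$. After the replacement, the norm of $M(\sigma)-M(\tau)$ is also its largest eigenvalue.

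Set
$$\beta=\frac{3\log n}{\varepsilon},\qquad k=\lceil4\nu\beta^2\rceil,\qquad\eta=\frac\beta k .$$
Then $\beta\ge2$, $\eta\le1/8$ and $4\eta^2\nu k\le1$.

Let $W=X^{\otimes k}$. Given a state $\tau$ on $X$, let $N_i$ be the operator $M-M(\tau)\otimes I$ acting on $R$ and the $i$-th copy of $X$. Define
$$K=(I+\eta N_1)(I+\eta N_2)\cdots(I+\eta N_k),\qquad S=\sum_{a,b}\big(K_{ab}^\dagger K_{ab}+K_{ab}K_{ab}^\dagger\big).\tag{1}$$
Thus $K$ acts on $R\otimes W$, and $S=\operatorname{tr}_R(K^\dagger K+KK^\dagger)$ is a positive operator on $W$. Both depend only on $M$ and $\tau$.

For another state $\sigma$, put
$$\omega=\sigma^{\otimes k},\qquad Z=M(\sigma)-M(\tau),\qquad F=I+\eta Z,\qquad V=F^k .\tag{2}$$
Since $\|Z\|\le2$, we have $F\succeq\frac34I$.

**Lemma 5.1.** *We have $K(\omega)=V$ and $\operatorname{tr}\omega S\le2e\|V\|_2^2$.*

*Proof.* Each copy of $X$ occurs in exactly one factor of $K$. Tracing it out against $\sigma$ turns that factor into $F$. This proves the first claim.

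For the second, let $\Delta=M-M(\sigma)\otimes I$. Then $\Delta(\sigma)=0$, and each factor of $K$ has the form $F\otimes I+\eta\Delta$. Define maps on operators on $R$ by
$$\Psi(Y)=\operatorname{tr}_X\big[(I\otimes\sqrt\sigma)\,\Delta\,(Y\otimes I)\,\Delta\,(I\otimes\sqrt\sigma)\big],$$
$$\mathcal E(Y)=\operatorname{tr}_X\big[(F\otimes I+\eta\Delta)(Y\otimes I)(F\otimes I+\eta\Delta)(I\otimes\sigma)\big].$$
The terms of $\mathcal E$ that are linear in $\Delta$ vanish, so
$$\mathcal E(Y)=FYF+\eta^2\Psi(Y).\tag{3}$$
In both $K^\dagger K$ and $KK^\dagger$, the factors occur in nested pairs, one pair for each copy of $X$. Tracing out the copies from the innermost pair outwards gives
$$\operatorname{tr}\omega S=2\operatorname{tr}\mathcal E^k(I).\tag{4}$$

Next we bound the completely positive map $\Psi$. Expanding $\Delta$ gives
$$\Psi(I)=\operatorname{tr}_X[M^2(I\otimes\sigma)]-M(\sigma)^2\preceq I,$$
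$$\Psi^*(I)=\operatorname{tr}_X[M(I\otimes\sigma)M]-M(\sigma)^2\preceq\nu I .$$
A completely positive map has norm $\|\Psi(I)\|$ with respect to the operator norm, and norm $\|\Psi^*(I)\|$ with respect to the trace norm. By Riesz–Thorin interpolation for Schatten classes [PX03], its norm with respect to every Schatten $p$-norm, $1\le p\le\infty$, is at most the larger of these two numbers. Here that is at most $\nu$.

Write $|Y|_p=(\frac1n\operatorname{tr}|Y|^p)^{1/p}$ for the normalized Schatten norm. It is nondecreasing in $p$ and satisfies Hölder's inequality. Let $Y_j=\mathcal E^j(I)$. For $1\le j\le k$, apply Hölder's inequality to (3) with $\frac jk=\frac1{2k}+\frac{j-1}k+\frac1{2k}$, reading $k/0$ as $\infty$:
$$|Y_j|_{k/j}\le|F|_{2k}^2\,|Y_{j-1}|_{k/(j-1)}+\eta^2\nu\,|Y_{j-1}|_{k/j}\le\big(|F|_{2k}^2+\eta^2\nu\big)\,|Y_{j-1}|_{k/(j-1)} .$$
Since $|Y_0|_\infty=1$ and $|F|_{2k}^2\ge1/4$, we obtain
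$$\tfrac1n\operatorname{tr}Y_k\le|F|_{2k}^{2k}\,(1+4\eta^2\nu)^k\le\tfrac en\operatorname{tr}F^{2k}=\tfrac en\|V\|_2^2 .$$
Together with (4), this proves the lemma. ∎

A prediction of $V$ with small constant relative error is enough to produce a witness.

**Lemma 5.2.** *Suppose that $\|Z\|\ge\varepsilon$ and $\|\hat V-V\|_2\le0.06\|V\|_2$. Then $\hat\rho=\hat V\hat V^\dagger/\|\hat V\|_2^2$ satisfies $\operatorname{tr}\hat\rho Z\ge\varepsilon/2$.*

*Proof.* Let $\lambda=\|Z\|=\lambda_{\max}(Z)$ and $\rho=V^2/\|V\|_2^2=g(2k\log F)$. By concavity of the logarithm and Fact 4.2,
$$\log(1+\eta\operatorname{tr}\rho Z)\ge\operatorname{tr}\rho\log F\ge\log(1+\eta\lambda)-\frac{\log n}{2k}.$$
Exponentiate, and use $e^{-x}\ge1-x$ and $1+\eta\lambda\le5/4$. This gives
$$\operatorname{tr}\rho Z\ge\lambda-\frac{5\log n}{8\beta}\ge\lambda-\frac\varepsilon4 .$$
The matrices $\hat V/\|\hat V\|_2$ and $V/\|V\|_2$ are within $0.12$ of each other in Frobenius norm. Hence $\|\hat\rho-\rho\|_1\le0.24$, and
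$$\operatorname{tr}\hat\rho Z\ge\lambda-\varepsilon/4-\lambda/4\ge\varepsilon/2 .\qquad∎$$

## 6 Constructing the net

We now prove Theorem 2.3. We use the absolute constants
$$p=\frac1{40000},\qquad\delta=4\cdot10^{-5},\qquad a_0=\frac{\delta^2}{128},$$
which we have not tried to optimize. Note that $a_0\le p/2$.

### 6.1 Tests from random signs

Let $\operatorname{clip}(x)=\max(-1,\min(1,x))$. We apply this function to Hermitian operators through their eigenvalues.

**Lemma 6.1.** *Let $H_1,\dots,H_r$ be Hermitian with $\sum_\alpha H_\alpha^2\preceq I$, and let $\xi,\xi'$ be states with*
$$\sum_\alpha\big(\operatorname{tr}H_\alpha(\xi-\xi')\big)^2\ge\delta^2 .$$
*Let $s_1,\dots,s_r$ be $4$-wise independent uniform signs, and set*
$$Y_s=\operatorname{clip}\Big(\frac\delta{32}\sum_\alpha s_\alpha H_\alpha\Big).$$
*Then $|\operatorname{tr}Y_s(\xi-\xi')|\ge a_0$ with probability at least $1/8$.*

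*Proof.* Let $H=\sum_\alpha s_\alpha H_\alpha$ and $h=\operatorname{tr}H(\xi-\xi')$. Then $\mathbb Eh^2\ge\delta^2$ and $\mathbb Eh^4\le3(\mathbb Eh^2)^2$. By the Paley–Zygmund inequality, $|h|\ge\delta/2$ with probability at least $3/16$.

We also have $\mathbb EH^2\preceq I$. By Markov's inequality, $\operatorname{tr}H^2(\xi+\xi')\le32$ except with probability $1/16$. So both events hold with probability at least $1/8$.

Assume that they do, and put $\ell=32/\delta$. For real $x$ we have $|x-\ell\operatorname{clip}(x/\ell)|\le x^2/(4\ell)$. Thus $\pm(H-\ell Y_s)\preceq H^2/(4\ell)$, and
$$\ell\,|\operatorname{tr}Y_s(\xi-\xi')|\ge\frac\delta2-\frac{32}{4\ell}=\frac\delta4 .$$
Dividing by $\ell$ finishes the proof. ∎

### 6.2 The moves

A *position* is a pair $(\tau,\hat\omega)$ of full-rank states on $X$ and $W$. In the initial position, both are maximally mixed. From a position we compute the following objects.

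- The operators $K$ and $S$ of (1).
- The least eigenvalue $\theta$ of $S$ for which $\operatorname{tr}\hat\omega\,\mathbf 1[S>\theta]\le p$.
- The projectors $Q=\mathbf 1[S>\theta]$, $Q'=\mathbf 1[S\ge\theta]$ and $P=I-Q$.
- The truncated operator $\widetilde K=(I\otimes P)K(I\otimes P)$ and the prediction $\hat V=\widetilde K(\hat\omega)$.
- If $\theta>0$, the $2n^2$ Hermitian operators $H_\alpha$ defined by $\widetilde K_{ab}=\sqrt\theta\,(H_{ab0}+iH_{ab1})$.

By the choice of $\theta$,
$$\operatorname{tr}\hat\omega Q\le p<\operatorname{tr}\hat\omega Q' .\tag{5}$$
When $\theta>0$ we also have
$$\sum_\alpha H_\alpha^2=\frac1{2\theta}\sum_{a,b}\big(\widetilde K_{ab}^\dagger\widetilde K_{ab}+\widetilde K_{ab}\widetilde K_{ab}^\dagger\big)\preceq\frac{PSP}{2\theta}\preceq I .\tag{6}$$

Given a sign vector $s\in\{\pm1\}^{2n^2}$, at most six *moves* are available.

> **(a)** Replace $\hat\omega$ by $\operatorname{Up}(\hat\omega,Y,a_0)$, where $Y$ is $Q$ or $-Q'$.
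>
> **(b)** If $\theta>0$, replace $\hat\omega$ by $\operatorname{Up}(\hat\omega,Y,a_0)$, where $Y$ is $Y_s$ or $-Y_s$ from Lemma 6.1.
>
> **(c)** If $\hat V\ne0$, let $\hat\rho=\hat V\hat V^\dagger/\|\hat V\|_2^2$. Replace $\tau$ by $\operatorname{Up}(\tau,Y,\varepsilon/2)$, where $Y=\operatorname{tr}_R[M(\hat\rho\otimes I)]$.
>
> **(d)** Do nothing.

Each operator $Y$ above is a test, and no move depends on the state being described.

For the analysis, fix a state $\sigma$. Call a move of type (a) or (b) *correct* if its update is correct for $\sigma^{\otimes k}$. Call a move of type (c) *correct* if its update is correct for $\sigma$.

**Lemma 6.2.** *In any position with $\|M(\sigma)-M(\tau)\|>\varepsilon$, a correct move exists with probability at least $1/8$ over $4$-wise independent signs $s$.*

*Proof.* We use the notation (2). If a move of type (a) is correct, we are done. Otherwise, (5) and $a_0\le p/2$ give
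$$\operatorname{tr}\omega Q\le\tfrac32p,\qquad\operatorname{tr}\omega Q'\ge\tfrac12p .\tag{7}$$
By Lemma 5.1, $\operatorname{tr}\omega S\le6\|V\|_2^2$. Since $S\succeq\theta Q'$, the second inequality in (7) implies
$$\theta\le\frac{12}p\|V\|_2^2 .\tag{8}$$

The first inequality in (7) shows that truncation has little effect on $\omega$. Indeed, $K_{ab}-\widetilde K_{ab}=QK_{ab}+PK_{ab}Q$, and by Cauchy–Schwarz,
$$|\operatorname{tr}\omega QK_{ab}|^2\le\operatorname{tr}(\omega Q)\operatorname{tr}(\omega K_{ab}^\dagger K_{ab}),$$
$$|\operatorname{tr}\omega PK_{ab}Q|^2\le\operatorname{tr}(\omega Q)\operatorname{tr}(\omega PK_{ab}K_{ab}^\dagger P).$$
Sum each inequality over $a,b$, and use $PSP\preceq S$ and $K(\omega)=V$. We get
$$\|\widetilde K(\omega)-V\|_2\le2\sqrt{\operatorname{tr}(\omega Q)\operatorname{tr}(\omega S)}\le6\sqrt p\,\|V\|_2=0.03\|V\|_2 .\tag{9}$$

Let $U=\widetilde K(\omega)-\hat V=\widetilde K(\omega-\hat\omega)$. There are two cases.

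*Case 1: $\|U\|_2\le0.03\|V\|_2$.* By (9), $\|\hat V-V\|_2\le0.06\|V\|_2$, so $\hat V\neq0$ and Lemma 5.2 applies. The test $Y$ of move (c) satisfies
$$\operatorname{tr}Y(\sigma-\tau)=\operatorname{tr}\hat\rho Z\ge\varepsilon/2 .$$
So move (c) is correct.

*Case 2: $\|U\|_2>0.03\|V\|_2$.* Here $\theta>0$, since $\theta=0$ would give $PSP=0$ and hence $\widetilde K=0$. By (8),
$$\sum_\alpha\big(\operatorname{tr}H_\alpha(\omega-\hat\omega)\big)^2=\frac{\|U\|_2^2}\theta\ge\frac{(0.03)^2\,p}{12}\ge\delta^2 .$$
By (6) and Lemma 6.1, one of the two moves of type (b) is correct with probability at least $1/8$. ∎

### 6.3 Putting things together

Consider a sequence of moves from the initial position in which every move is correct or of type (d). Apply Fact 4.1 to each of the two learners. The number of correct moves is at most
$$T_0=\big\lceil4a_0^{-2}k\log d+16\varepsilon^{-2}\log d\big\rceil=\Theta(L).\tag{10}$$

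Let $T=16T_0$. Draw independent uniform sign vectors $s^1,\dots,s^T$. Enumerate all sequences of $T$ moves from the initial position, using $s^t$ in round $t$. Let $\mathcal L$ be the list of final states $\tau$. Then $|\mathcal L|\le6^T$. Each move takes time $\operatorname{poly}(n,d^k)=2^{O(L)}$, so $\mathcal L$ is computed in time $2^{O(L)}$.

**Lemma 6.3.** *For every fixed $\sigma$, with probability at least $1/2$ some $\tau\in\mathcal L$ satisfies $\|M(\sigma)-M(\tau)\|\le\varepsilon$.*

*Proof.* We follow one branch of the enumeration. Call a round *active* if $\|M(\sigma)-M(\tau)\|>\varepsilon$ at its start. In an active round, make a correct move if there is one. In all other cases, do nothing.

The position at the start of round $t$ depends only on $s^1,\dots,s^{t-1}$. By Lemma 6.2, the expected number of correct moves is at least $1/8$ of the expected number of active rounds. By (10), the latter expectation is therefore at most $8T_0=T/2$. By Markov's inequality, with probability at least $1/2$ some round is inactive. From that round on, $\tau$ does not change. ∎

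*Proof of Theorem 2.3.* Measure the distance between two states by $\|M(\sigma)-M(\sigma')\|$. Let $\mathcal P$ be a finite set of states whose pairwise distances exceed $2\varepsilon$. Each member of $\mathcal L$ is within $\varepsilon$ of at most one member of $\mathcal P$. By Lemma 6.3, at least half of $\mathcal P$ is within $\varepsilon$ of $\mathcal L$ in expectation. Hence $|\mathcal P|\le2\cdot6^T$.

It follows that a maximal such set $\mathcal P$ exists, and it is a $2\varepsilon$-net. Take the union of $4T+1$ independently generated lists. The probability that some member of $\mathcal P$ is farther than $\varepsilon$ from this union is at most
$$2\cdot6^T\cdot2^{-4T-1}\le2^{-T}\le2^{-L}/3 .$$
Outside this event, the union is a $3\varepsilon$-net. Running the construction with $\varepsilon/3$ proves the first two assertions.

For the deterministic algorithm, take an explicit $4$-wise independent sample space of $n^{O(1)}$ sign vectors [ABI86]. In every round, branch over all of them. By Lemma 6.2, a correct move is then available in every active round. By (10), for every $\sigma$ some branch reaches a state within $\varepsilon$ of $\sigma$ after at most $T_0$ rounds. There are $n^{O(T_0)}$ branches. ∎

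**Remark 6.4 (finite precision).** The spectral cutoff is the one operation that is sensitive to rounding. The proof of Lemma 6.2 works unchanged if $S$ is replaced by any Hermitian $S'$ with $S\preceq S'\preceq S+\frac12I$. Indeed, $\|V\|_2\ge1$ and $2e+\frac12<6$, so $\operatorname{tr}\omega S'\le6\|V\|_2^2$. We may therefore use an approximate diagonalization of $S$.

On the branch followed in the analysis, the divisors $\|\hat V\|_2$ and $\theta$ are bounded below by absolute constants whenever they are used. Halving the update parameters then leaves enough slack to carry out all other operations with $\operatorname{poly}(n,d^k)$ bits of precision.

## 7 From nets to equilibria

### 7.1 Two players

Write $B[\rho]$ for the observable that Bob faces when Alice plays $\rho$, and let $C=A+B$. The sum of the two players' possible gains from deviating is
$$\operatorname{reg}(\rho,\sigma)=\lambda_{\max}(A(\sigma))+\lambda_{\max}(B[\rho])-\operatorname{tr}\rho\,C(\sigma).$$
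Each gain is nonnegative, so it suffices to find a pair with $\operatorname{reg}\le\varepsilon$.

*Proof of Theorem 2.1, Part 1.* Construct an $\varepsilon/8$-net $\mathcal N$ for $C/2$. For $\tau\in\mathcal N$, define
$$f_\tau(\rho,\sigma)=\lambda_{\max}(A(\sigma))+\lambda_{\max}(B[\rho])-\operatorname{tr}\rho\,C(\tau)+\|C(\sigma)-C(\tau)\| .$$
This function is jointly convex, and minimizing it over pairs of states is a semidefinite program. Moreover,
$$\operatorname{reg}(\rho,\sigma)\le f_\tau(\rho,\sigma)\le\operatorname{reg}(\rho,\sigma)+2\|C(\sigma)-C(\tau)\| .$$
Let $(\rho^*,\sigma^*)$ be an exact equilibrium. Some $\tau\in\mathcal N$ has $\|C(\sigma^*)-C(\tau)\|\le\varepsilon/4$, and for this $\tau$ we have $\min f_\tau\le\varepsilon/2$. Minimize every $f_\tau$ to accuracy $\varepsilon/2$ and output the best pair. Its regret is at most $\varepsilon$. The running time is given by Theorem 2.3 with $n=d$. ∎

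For Part 2 we have no control over $B$. We therefore need to approximate Alice's strategy itself, in trace norm.

*Proof of Theorem 2.1, Part 2.* Let $b=8\varepsilon^{-1}\log d$. By Brouwer's theorem there are states with
$$\rho^*=g\big(bA(\sigma^*)\big),\qquad\sigma^*=g\big(bB[\rho^*]\big).$$
By Fact 4.2, $\operatorname{reg}(\rho^*,\sigma^*)\le2b^{-1}\log d=\varepsilon/4$.

Construct an $\varepsilon/(12b)$-net $\mathcal N$ for $A$, and put $\rho_\tau=g(bA(\tau))$ for $\tau\in\mathcal N$. By Fact 4.2, some $\tau$ has $\|\rho_\tau-\rho^*\|_1\le\varepsilon/12$. The function $\operatorname{reg}$ is $3$-Lipschitz in $\rho$ with respect to the trace norm, so $\operatorname{reg}(\rho_\tau,\sigma^*)\le\varepsilon/2$.

For each $\tau$, minimize the convex function $\sigma\mapsto\operatorname{reg}(\rho_\tau,\sigma)$ to accuracy $\varepsilon/2$, and output the best pair. The net has radius $\Theta(\varepsilon^2/\log d)$, which gives the stated running time. ∎

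### 7.2 Many players

*Proof of Theorem 2.2.* Let $\zeta=\varepsilon/(2m)$. For each player $j$, apply Theorem 2.3 to $A_1\oplus\dots\oplus A_m$, taking that player's register as $X$. Here $n=md^{m-1}$, and the parameter of the direct sum is the largest of the $\nu(A_i)$. We obtain a $\zeta$-net $\mathcal N_j$ in time $\exp(O(\nu m^4\varepsilon^{-2}\log^3d))$. By a union bound, all $m$ constructions succeed with probability at least $2/3$.

Let $\sigma=(\sigma_1,\dots,\sigma_m)$ be an exact equilibrium, and let $\tau_j\in\mathcal N_j$ be a net point for $\sigma_j$. Write $u_i$ for the payoff of player $i$. In any product profile, replacing $\sigma_j$ by $\tau_j$ changes each $u_i$ by at most $\zeta$. Hence $|u_i(\tau)-u_i(\sigma)|\le m\zeta$. For every deviation $\xi$ of player $i$,
$$u_i(\xi,\tau_{-i})\le u_i(\xi,\sigma_{-i})+(m-1)\zeta\le u_i(\sigma)+(m-1)\zeta\le u_i(\tau)+(2m-1)\zeta .$$
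So $\tau$ is an $(\varepsilon-\zeta)$-equilibrium.

Enumerate $\mathcal N_1\times\dots\times\mathcal N_m$. For each profile, estimate the largest gain from deviating to accuracy $\zeta/2$ by computing eigenvalues. Keep the profile if the estimate is at most $\varepsilon-\zeta/2$. Every profile kept is an $\varepsilon$-equilibrium, and $\tau$ is kept. ∎

### 7.3 Alternation

*Proof of Corollary 2.4.* In exponential time, compute $M$ to exponential precision. By Lemma 3.1, $\nu(M)\le1$ with respect to each proof register. For each register, construct a $1/(10m)$-net deterministically. Since $m$, $\log d$ and $\log n$ are polynomial in the input length, this takes exponential time.

Replacing $\sigma_j$ by its net point changes the acceptance probability by at most $1/(10m)$, uniformly in the other proofs. This uniform bound survives maximization and minimization over the later proofs. Restricting the quantifiers to the nets one at a time therefore changes the value by at most $1/10$ in total. The restricted value can be computed by exhaustive search in exponential time. ∎

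## Conclusions

For LOCC and PPT referees, approximate equilibria of quantum games can be found in quasi-polynomial time, as in the classical case. Two questions remain.

The first is the exponent. Our running time is $\exp(O(\log^3d))$ for constant $\varepsilon$, while the conditional lower bound is $\exp(\log^{2-o(1)}d)$. The extra logarithm arises because Lemma 5.1 uses $\Theta(\log^2n)$ copies.

The second is the case of unrestricted referees, which we have not resolved. By Example 3.2, it cannot be handled by a net for all strategies. Extending Theorem 2.2 to such referees would also approximate the maximum of an arbitrary measurement over product states, by taking $A=B$. That would place QMA(2) in EXP (see [HM13]). Finding a single approximate equilibrium may be easier.

## Appendix A. Two standard facts

Let $D(\xi\|\xi')=\operatorname{tr}\xi(\log\xi-\log\xi')$ be the relative entropy.

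*Proof of Fact 4.1.* Let $\xi'=\operatorname{Up}(\xi,Y,a)$ be a correct update. By the Golden–Thompson inequality and the bound $e^x\le1+x+x^2$ for $|x|\le1$,
$$\log\operatorname{tr}\exp(\log\xi+aY/2)\le\log\operatorname{tr}\xi e^{aY/2}\le\frac a2\operatorname{tr}\xi Y+\frac{a^2}4 .$$
Therefore
$$D(\xi^*\|\xi')-D(\xi^*\|\xi)\le-\frac a2\operatorname{tr}Y(\xi^*-\xi)+\frac{a^2}4\le-\frac{a^2}4 .$$
The relative entropy is at most $\log N$ initially and is never negative. ∎

*Proof of Fact 4.2.* The quantity $\operatorname{tr}g(G)G$ equals $\log\operatorname{tr}e^G$ minus the entropy of $g(G)$. The first term is at least $\lambda_{\max}(G)$, and the entropy is at most $\log N$.

For the second claim, let $\xi=g(G)$ and $\xi'=g(G')$. Pinsker's inequality, applied in both directions, gives
$$\|\xi-\xi'\|_1^2\le D(\xi\|\xi')+D(\xi'\|\xi)=\operatorname{tr}(\xi-\xi')(G-G')\le\|\xi-\xi'\|_1\,\|G-G'\| .\qquad∎$$
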